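\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of quantitative strong unique continuation for anisotropic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Vessella's logarithmic estimates of strong unique continuation, in the interior and at the boundary, for the equation $q(x)\partial_t^2u-\dive(A(x)\nabla_xu)=0$ with Lipschitz coefficients. The earlier proofs rest on an elliptic Carleman estimate with singular weight. Here its place is taken by the divergence theorem and two linear differential inequalities in one variable, and no unique continuation theorem is quoted. The argument needs only an $H^1$ a priori bound and improves the exponent of the logarithm.
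\end{abstract}

\section{Introduction}

We consider the wave equation
\begin{equation}\label{wave}
q(x)\partial_t^2u-\dive\left(A(x)\nabla_xu\right)=0,
\end{equation}
where the function $q$ and the symmetric matrix $A$ are Lipschitz and uniformly positive. Lebeau \cite{Le} showed that a solution which vanishes to infinite order along a segment $\{0\}\times(-T,T)$ must vanish near that segment. Masuda \cite{Ma} had treated the whole time axis, and Baouendi and Zachmanoglou \cite{BZ} the case of analytic coefficients.

Vessella \cite{Ve1} made Lebeau's theorem quantitative. In simplified form, his result says that the bounds
\[
\sup_{|t|<T}\|u(\cdot,t)\|_{L^2(B_r)}\le\varepsilon<1,\qquad \|u(\cdot,0)\|_{H^2(B_1)}\le1
\]
imply
\begin{equation}\label{rough}
\|u(\cdot,0)\|_{L^2(B_{s_0})}\le C\left(\frac{|\log r|}{|\log\varepsilon|}\right)^{1/6}\qquad\text{for } r\le s_0,
\end{equation}
with $s_0$ and $C$ independent of $u$ and $r$. John's example \cite{Jo} rules out a H\"older modulus, and the dependence on $r$ is strong enough to give back Lebeau's theorem. The same estimate holds at a Dirichlet or Neumann boundary \cite{Ve1}. For Robin conditions see \cite{SV}.

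The known proofs first turn $u$ into an approximate solution of an elliptic equation in one more variable. In \cite{Ve1} this step uses an eigenfunction expansion, Boman's transformation \cite{Bo} and a stability theorem for the elliptic Cauchy problem. Vessella later replaced all three by an integration against the polynomial $(1-(t+iy)^2)^k$, see \cite{Ve2}. That paper contains the simplest earlier proof we know, and we borrow its transform. The unique continuation itself comes, in both papers, from the Carleman estimate with singular weight for Lipschitz coefficients \cite{AKS,Ho,EV}. This estimate is quoted and then applied with cut-off functions at two scales, Caccioppoli's inequality and a final choice of the large parameter.

Our contribution is to remove this second part, the Carleman estimate included. The idea is easiest to see for a harmonic function $v$. Let $h(r)$ be the mean of $v^2$ on the sphere of radius $r$, let $g=rh'/2$ be the scaled Dirichlet energy, and put $W=kh-g$. Then
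\[
rW'\le 2kW,\qquad rg'\ge 2k(g-W).
\]
The first inequality carries the smallness of $W^+$ outward from the small ball. The second, integrated inward from a fixed sphere, then makes $g$ and $h$ small. Lipschitz coefficients cost only factors $e^{\pm Kr}$. Both inequalities are linear, so a right-hand side that vanishes to order $4k$ merely adds an integrable term, and nothing has to be absorbed. The resulting Proposition \ref{elliptic}, proved from scratch, is shorter than the application of the Carleman estimate in \cite{Ve1} or \cite{Ve2}. Unlike those papers, we do not discuss lower-order terms.

The tools in this argument are classical. The integral identities are those of the frequency function method of Garofalo and Lin \cite{GL}; see also \cite{AE,LM}. Up to sign and scaling, $W$ is a functional of the type introduced by Weiss \cite{We} for obstacle problems. It was used with arbitrary homogeneity in \cite{GP} and with Lipschitz coefficients in \cite{FGS}. Monotonicity formulas with a rapidly vanishing right-hand side also occur in \cite{GP}.

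Section \ref{results} contains the statements and Section \ref{proofs} the proofs. Section \ref{concluding} shows that a change of kernel raises the exponent in \eqref{rough} to $2$.

\section{The main results}\label{results}

\subsection{Notation and definitions}

Fix $n\ge2$ and write $x=(x',x_n)\in\R^{n-1}\times\R$. The open balls of radius $r$ about the origin in $\R^{n-1}$, $\R^n$ and $\R^{n+1}$ are $B'_r$, $B_r$ and $\tB_r$. Solutions are real valued and belong to
\[
\mathcal W(J;\Omega)=\left\{u:\ \partial_t^\ell u\in C^0\big(J;H^{2-\ell}(\Omega)\big),\ \ell=0,1,2\right\}.
\]
The letter $C$, and the constant implied by $O(\cdot)$, may change at each occurrence. They depend only on the dimension and on the numbers $\lambda,\Lambda$ below, and also on $E$ in the boundary case.

\subsection{Statements of the main results}

Let $\rho_0>0$, $\lambda\in(0,1]$ and $\Lambda>0$. We suppose that $A$ is symmetric and that, for $x,\bar x\in B_{\rho_0}$,
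\begin{equation}\label{coeff}
\begin{gathered}
\lambda I\le A(x)\le\lambda^{-1}I,\qquad \lambda\le q(x)\le\lambda^{-1},\\
\max\big\{|A(x)-A(\bar x)|,\ |q(x)-q(\bar x)|\big\}\le\Lambda\rho_0^{-1}|x-\bar x|.
\end{gathered}
\end{equation}
Given $0<r_0<\rho_0$, let $\varepsilon$ and $H$ be positive numbers such that
\begin{equation}\label{data}
\begin{gathered}
\sup_{|t|<\lambda\rho_0}\rho_0^{-n}\int_{B_{r_0}}u^2(x,t)\,dx\le\varepsilon^2,\\
\rho_0^{-n}\int_{B_{\rho_0}}\left(u^2(x,0)+\rho_0^2|\nabla_xu(x,0)|^2\right)dx\le H^2,
\end{gathered}
\end{equation}
and set
\[
H_1=H+e\varepsilon,\qquad N=\frac{\log(H_1/\varepsilon)}{\log(\rho_0/r_0)}.
\]

\begin{theo}[\textbf{estimate in the interior}]\label{interior}
Assume \eqref{coeff}. There are $s_0\in(0,1)$ and $C\ge1$, depending only on $n,\lambda,\Lambda$, with the following property. If $0<r_0\le s_0\rho_0$ and $u\in\mathcal W([-\lambda\rho_0,\lambda\rho_0];B_{\rho_0})$ satisfies \eqref{wave} and \eqref{data}, then
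\begin{equation}\label{main}
\rho_0^{-n/2}\|u(\cdot,0)\|_{L^2(B_{s_0\rho_0})}\le CH_1N^{-1/2}.
\end{equation}
In particular, for $r_0\le\rho\le s_0\rho_0$,
\begin{equation}\label{original}
\rho_0^{-n/2}\|u(\cdot,0)\|_{L^2(B_\rho)}\le
\frac{C(\rho_0/\rho)^CH_1}{\big(\theta\log(H_1/\varepsilon)\big)^{1/6}},
\qquad \theta=\frac{\log(\rho_0/C\rho)}{\log(\rho_0/r_0)}.
\end{equation}
\end{theo}

Inequality \eqref{original} is \cite[Theorem 2.1]{Ve1}, where $H$ is the larger $H^2$ norm of $u(\cdot,0)$. We have written the powers of $\rho_0$ in scale-invariant form. They disappear under the normalization $\rho_0=1$, which is made both there and here.

\begin{rem}
If the supremum in \eqref{data} is $O(r_0^j)$ for every $j$, we can choose $\varepsilon$ so that $N\to\infty$ as $r_0\to0$. Then \eqref{main} gives $u(\cdot,0)=0$ in $B_{s_0\rho_0}$. By translation in time, $u(x,t)=0$ for $|x|<s_0(\rho_0-|t|/\lambda)$. This is Lebeau's theorem.
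\end{rem}

For the boundary estimate, let $\phi\in C^{1,1}(B'_{\rho_0})$ satisfy $\phi(0)=0$, $\nabla\phi(0)=0$ and
\[
\|\phi\|_\infty+\rho_0\|\nabla\phi\|_\infty+\rho_0^2\|D^2\phi\|_\infty\le E\rho_0.
\]
Put $K_r=\{x\in B_r:x_n>\phi(x')\}$ and $Z=\{x\in B_{\rho_0}:x_n=\phi(x')\}$, and let $\nu$ be a unit normal to $Z$.

\begin{theo}[\textbf{estimate at the boundary}]\label{boundary}
Assume \eqref{coeff}. Let $u\in\mathcal W([-\lambda\rho_0,\lambda\rho_0];K_{\rho_0})$ solve \eqref{wave}, with either $u=0$ or $A\nabla_xu\cdot\nu=0$ on $Z\times(-\lambda\rho_0,\lambda\rho_0)$. Then Theorem \ref{interior} holds with every ball $B_r$ in \eqref{data}--\eqref{original} replaced by $K_r$, and with $s_0$ and $C$ depending only on $n,\lambda,\Lambda,E$.
\end{theo}

For $q=1$ this contains \cite[Theorem 2.3]{Ve1}.

\section{Proof of Theorems \ref{interior} and \ref{boundary}}\label{proofs}

By scaling, we take $\rho_0=1$ throughout.

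\subsection{Proof of Theorem \ref{interior}}

Estimate \eqref{main} is trivial if $N\le4n$. Otherwise fix $k=\lfloor N/4\rfloor$, so that $k\ge n$, $k\ge N/8$ and $\varepsilon=r_0^NH_1\le r_0^{4k}H_1$. After dividing $u$ by $H_1$ we have
\begin{equation}\label{reduced}
\|u(\cdot,0)\|_{H^1(B_1)}\le1,\qquad \sup_{|t|<\lambda}\|u(\cdot,t)\|_{L^2(B_{r_0})}\le r_0^{4k},
\end{equation}
and we must show that $\|u(\cdot,0)\|_{L^2(B_{s_0})}\le Ck^{-1/2}$. No constant below depends on $k$ or $r_0$.

Replacing $u$ by its even part in $t$ preserves $u(\cdot,0)$ and \eqref{reduced}, so we may assume $\partial_tu(\cdot,0)=0$. The energy density $q(\partial_tu)^2+A\nabla_xu\cdot\nabla_xu$ is at least $2\lambda|\partial_tu|\,|A\nabla_xu|$. Hence its integral over $B_{1-|t|/\lambda}$ does not increase with $|t|$. It follows that $\partial_tu$, $\nabla_xu$ and $u$ are bounded by $C$ in $L^2(B_{1/2})$ for $|t|\le\lambda/2$.

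Now put $\gamma=\lambda^{3/2}/2$ and
\[
w(x,t)=u\big(\gamma A(0)^{1/2}x,\ \gamma q(0)^{1/2}t\big),\qquad x\in B_1,\ |t|\le1.
\]
The map $\gamma A(0)^{1/2}$ takes $B_r$ onto a set between $B_{\lambda^2r/2}$ and $B_{r/2}$, and $\gamma q(0)^{1/2}\le\lambda/2$. So, for $|t|\le1$,
\begin{equation}\label{wbounds}
\|w(\cdot,t)\|_{H^1(B_1)}+\|\partial_tw(\cdot,t)\|_{L^2(B_1)}\le C,\qquad
\|w(\cdot,t)\|_{L^2(B_{r_0})}\le Cr_0^{4k}.
\end{equation}
The function $w$ solves an equation of the form \eqref{wave}. Its coefficients, which we again call $A$ and $q$, satisfy $A(0)=I$ and $q(0)=1$, and their ellipticity and Lipschitz constants depend only on $\lambda$ and $\Lambda$. With $z=(x,y)\in\R^{n+1}$, write
\[
G=\begin{pmatrix}A&0\\0&q\end{pmatrix},\qquad
P=\dive_z(G\nabla_z)=q\,\partial_y^2+\dive_x(A\nabla_x).
\]

As in \cite{Ve2}, we use Landau's polynomial kernel. Let $m=4k+1$ and
\[
\varphi(\zeta)=c_m(1-\zeta^2)^m,\qquad v(x,y)=\re\int_{-1}^1\varphi(t+iy)\,w(x,t)\,dt,
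\]
where $c_m$ is chosen so that $\int_{-1}^1\varphi=1$. Clearly $v\in H^2(\tB_1)$.

\begin{prop}\label{transform}
There is $C_1\ge1$, depending only on $n,\lambda,\Lambda$, such that for $0<r\le1$
\begin{equation}\label{vbounds}
\|v\|_{H^1(\tB_1)}\le C_1^k,\qquad \|v\|_{L^2(\tB_{r_0})}\le C_1^kr_0^{4k},\qquad
\|Pv\|_{L^2(\tB_r)}\le C_1^kr^{4k}.
\end{equation}
Moreover,
\begin{equation}\label{approx}
\|v(\cdot,0)-w(\cdot,0)\|_{L^2(B_1)}\le Ck^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Integrating $(1-t^2)^m\ge1-mt^2$ over $|t|\le m^{-1/2}$ gives $c_m\le\sqrt m$. By \eqref{wbounds}, the left side of \eqref{approx} is at most $C\int_{-1}^1|t|\varphi(t)\,dt=Cc_m/(m+1)$. This proves \eqref{approx}.

For $|t|,|y|\le1$ we have $|1-(t+iy)^2|\le3$ and $|1-(\pm1+iy)^2|\le3|y|$. Thus $|\varphi|+|\varphi'|$ is at most $C^k$ at $t+iy$, and at most $C^k|y|^{4k}$ at $\pm1+iy$. The equation for $w$ gives
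\begin{align*}
Pv&=q\,\re\int_{-1}^1\left(\varphi(t+iy)\,\partial_t^2w-\varphi''(t+iy)\,w\right)dt\\
&=q\,\re\Big[\varphi(t+iy)\,\partial_tw-\varphi'(t+iy)\,w\Big]_{t=-1}^{t=1}.
\end{align*}
All three bounds in \eqref{vbounds} now follow from \eqref{wbounds}.
\end{proof}

The next proposition replaces the Carleman estimate. It uses only that $G$ is symmetric, elliptic and Lipschitz, with $G(0)=I$.

\begin{prop}\label{elliptic}
There are $R\in(0,1/4]$ and $C$, depending only on $n,\lambda,\Lambda$, with the following property. Let $k\ge n$ and $0<r_0\le\rho\le R$, and let $v\in H^2(\tB_1)$ be any real function such that
\begin{equation}\label{hyp}
\|v\|_{H^1(\tB_1)}\le1,\qquad \|v\|_{L^2(\tB_{r_0})}\le r_0^{4k},\qquad
\|Pv\|_{L^2(\tB_r)}\le r^{4k}\quad(0<r\le1).
\end{equation}
Then $\|v(\cdot,0)\|_{L^2(B_\rho)}\le C(\rho/R)^{k/2}$.
\end{prop}

\begin{proof}
\emph{Step 1: three identities.} Let
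\[
\mu=\frac{Gz\cdot z}{|z|^2},\qquad X=\frac{Gz}{\mu},\qquad Xv=X\cdot\nabla v.
\]
Since $G-I=O(|z|)$, the function $\mu=1+(G-I)z\cdot z/|z|^2$ is Lipschitz and equals $1+O(|z|)$. It is also bounded below by ellipticity. As $X=z+(\mu^{-1}G-I)z$, we obtain
\[
\partial_iX^j=\delta_{ij}+O(|z|),\qquad \dive(Gz)=(n+1+O(|z|))\,\mu.
\]
On $\partial\tB_r$, with outer normal $\nu$, we have $X\cdot\nu=r$ and $rG\nu=\mu X$. Put
\[
\En(r)=\int_{\tB_r}G\nabla v\cdot\nabla v,\qquad
S_j(r)=\int_{\partial\tB_r}\mu\,v^{2-j}(Xv)^j\quad(j=0,1,2).
\]
We claim that, for almost every $r\in(0,1)$,
\begin{align}
S_1&=r\En+O(r^{4k+1}),\label{id1}\\
rS_0'&=(n+O(r))S_0+2S_1,\label{id2}\\
r\En'&=(n-1+O(r))\En+2r^{-1}S_2+O(r^{4k}).\label{id3}
\end{align}
Each follows from the divergence theorem for a $W^{1,1}$ vector field. The terms containing $Pv$ are handled by the bound
\[
\int_{\tB_r}|Pv|\,(|v|+|Xv|)\le Cr^{4k},
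\]
which comes from \eqref{hyp} and the Cauchy--Schwarz inequality. The field $vG\nabla v$ gives \eqref{id1}. The field $v^2Gz$ gives
\[
rS_0=\int_{\tB_r}\big(2\mu\,v\,Xv+v^2\dive(Gz)\big).
\]
So $S_0$ is locally absolutely continuous, and differentiation yields \eqref{id2}. Finally, Rellich's field $Y=(G\nabla v\cdot\nabla v)X-2(Xv)G\nabla v$ has flux $r\En'-2r^{-1}S_2$ through $\partial\tB_r$, and
\begin{align*}
\dive Y&=(\dive X)\,G\nabla v\cdot\nabla v+\sum_jX^j(\partial_jG)\nabla v\cdot\nabla v\\
&\qquad-2\sum_{i,j}\partial_iX^j\,\partial_jv\,(G\nabla v)_i-2(Xv)Pv\\
&=(n-1+O(|z|))\,G\nabla v\cdot\nabla v-2(Xv)Pv.
\end{align*}
This gives \eqref{id3}.

\medskip
\emph{Step 2: two differential inequalities.} Choose $K\ge1$ so that the coefficients $O(r)$ in \eqref{id2} and \eqref{id3} are bounded by $Kr$. Set $R=1/(4K)$ and, for $0<r\le R$,
\[
h=e^{-Kr}r^{-n}S_0,\qquad g=e^{Kr}r^{1-n}\En,\qquad a=e^{-2Kr}\in[\tfrac12,1].
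\]
Expanding $\int_{\partial\tB_r}\mu(Xv-kav)^2\ge0$ shows that $S_2\ge2kaS_1-k^2a^2S_0$. Insert this in \eqref{id3}, and eliminate $S_1$ by \eqref{id1}. Since $r^{4k+1-n}\le r^{3k}$, identities \eqref{id2} and \eqref{id3} give
\[
rh'\le2ag+Cr^{3k},\qquad rg'\ge2ka(2g-kh)-Ckr^{3k}.
\]
Therefore $W=kh-g$ satisfies
\begin{align}
rW'&\le2kaW+Ckr^{3k},\label{out}\\
rg'&\ge2ka(g-W)-Ckr^{3k}.\label{in}
\end{align}

\medskip
\emph{Step 3: integration.} By \eqref{hyp}, there is $r_1\in(r_0/2,r_0)$ with $S_0(r_1)\le Cr_0^{8k-1}$. Let $W^+=\max\{W,0\}$. As $W^+\le kh$, $n\le k$ and $r_0\le1/4$,
\[
r_1^{-2k}W^+(r_1)\le Ck\,(2/r_0)^{3k}r_0^{8k-1}\le C.
\]
Inequality \eqref{out} implies $(r^{-2k}W^+)'\le Ckr^{k-1}$. Integrating outward from $r_1$, we find
\[
W(r)\le Cr^{2k}\qquad\text{for } r_0\le r\le R.
\]
On this interval \eqref{in} now gives $rg'\ge kg-Ckr^{2k}$, that is, $(r^{-k}g)'\ge-Ckr^{k-1}$. We integrate from $\rho$ to $R$ and use $g(R)\le C$, which holds by \eqref{hyp}. The result is
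\[
g(\rho)\le C(\rho/R)^k,\qquad h(\rho)\le kh(\rho)=g(\rho)+W(\rho)\le C(\rho/R)^k.
\]
Finally, integration along the vertical segments from $B_\rho\times\{0\}$ to $\partial\tB_\rho$ yields
\[
\int_{B_\rho}v^2(x,0)\,dx\le2\int_{\partial\tB_\rho}v^2+2\rho\int_{\tB_\rho}(\partial_yv)^2
\le C\big(h(\rho)+g(\rho)\big).\qedhere
\]
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem \ref{interior}.}
Let $\rho_1=R/(4C_1^2)$ and $s_0=\lambda^2\rho_1/2$, and suppose $r_0\le s_0$. By \eqref{vbounds}, Proposition \ref{elliptic} applies to $C_1^{-k}v$ with $\rho=\rho_1$. It gives $\|v(\cdot,0)\|_{L^2(B_{\rho_1})}\le C2^{-k}$. Together with \eqref{approx}, this shows that
\[
\|u(\cdot,0)\|_{L^2(B_{s_0})}\le C\|w(\cdot,0)\|_{L^2(B_{\rho_1})}\le C\big(2^{-k}+k^{-1/2}\big)\le Ck^{-1/2},
\]
which proves \eqref{main}.

To deduce \eqref{original}, decrease $s_0$ so that $Cs_0<1$, where $C$ is the constant in \eqref{main}. The left side of \eqref{original} is at most $H_1\min\{1,CN^{-1/2}\}\le CH_1N^{-1/6}$. It remains to note that
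\[
0<\theta\log(H_1/\varepsilon)=N\log(1/C\rho)\le N/\rho.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{boundary}}

As in \cite{Ve1}, we flatten the boundary and reflect. The change of variables is of the kind introduced in \cite{AE}, and we include its construction. For small $\xi=(\xi',\xi_n)$ let
\[
\Gamma(\xi')=(\xi',\phi(\xi')),\qquad V(\xi')=A(\Gamma(\xi'))\,(-\nabla\phi(\xi'),1).
\]
Thus $V$ is a Lipschitz conormal field. Fix $\eta\in C_0^\infty(B'_1)$ with $\int\eta=1$, and define
\[
\Phi(\xi)=\Gamma(\xi')+\xi_n\int V(\xi'-\xi_n\omega)\,\eta(\omega)\,d\omega.
\]
After an integration by parts, each first derivative of the last term equals $\int V(\xi'-\xi_n\omega)\tilde\eta(\omega)\,d\omega$. Here $\tilde\eta=\partial_j\eta$ for the derivative in $\xi_j$, $j<n$, and $\tilde\eta=\eta-\dive(\omega\eta)$ for the derivative in $\xi_n$. Hence $\Phi\in C^{1,1}$, and on $\{\xi_n=0\}$ the columns of $D\Phi$ are $\partial_1\Gamma,\dots,\partial_{n-1}\Gamma,V$. In particular $\det D\Phi(0)=A(0)e_n\cdot e_n\ge\lambda$.

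By the inverse function theorem there are $\delta>0$ and $C_2\ge1$, with $C_2\delta\le1$, such that $\Phi$ is a $C^{1,1}$ diffeomorphism of $B_\delta$ onto its image and
\[
K_{r/C_2}\subset\Phi(B_r\cap\{\xi_n>0\})\subset K_{C_2r}\qquad\text{for } r\le\delta.
\]
These constants, and the bounds for $\Phi$ and its inverse, depend only on $n,\lambda,\Lambda,E$.

In the upper half ball, $U(\xi,t)=u(\Phi(\xi),t)$ solves \eqref{wave} with the Lipschitz coefficients
\[
\bar q=(\det D\Phi)\,q\circ\Phi,\qquad \bar A=(\det D\Phi)\,(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T}.
\]
On $\{\xi_n=0\}$ the vector $(D\Phi)^{-T}e_n$ is normal to $Z$, so $A$ maps it to a multiple of $V=(D\Phi)e_n$. Consequently the entries $\bar a^{jn}=\bar a^{nj}$ with $j<n$ vanish there. The boundary condition becomes $U=0$ or $\partial_{\xi_n}U=0$.

Extend those entries oddly in $\xi_n$, and extend $\bar q$ and the other entries evenly. The extended coefficients are Lipschitz and elliptic. Extend $U$ oddly in the Dirichlet case and evenly in the Neumann case. Then $U\in\mathcal W([-\lambda,\lambda];B_\delta)$, and it solves the extended equation.

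Apply \eqref{main} to $U$, with $\delta$, $r_0/C_2$, $C\varepsilon$, $CH$ in place of $\rho_0$, $r_0$, $\varepsilon$, $H$, and with an ellipticity constant not larger than $\lambda$. The new value of $N$ is at least the old one, because $C_2\delta\le1$. Changing variables back gives \eqref{main} on $K_{\bar s_0}$ for $r_0\le\bar s_0:=s_0\delta/C_2$. Inequality \eqref{original} follows as before. \hfill$\square$

\section{Concluding remark: a better exponent}\label{concluding}

The exponent $1/2$ in \eqref{main} comes only from the width of $\varphi$ in \eqref{approx}. To narrow the kernel, multiply it by Jackson's kernel:
\[
\varphi(\zeta)=c\,(1-\zeta^2)^{4k+1}\left(\frac{\sin k\zeta}{k\zeta}\right)^4,\qquad\int_{-1}^1\varphi=1.
\]
Since $\varphi/c$ is bounded below by a positive absolute constant for $|t|\le1/(2k)$, we have $c\le Ck$. The new factor is entire, and both it and its derivative are at most $C^k$ for $|\zeta|\le2$. So \eqref{vbounds} still holds, with a larger $C_1$. On $[-1,1]$ we have $0\le\varphi(t)\le Ck\min\{1,|kt|^{-4}\}$, and therefore
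\[
\int_{-1}^1|t|^j\varphi(t)\,dt\le Ck^{-j},\qquad j=1,2.
\]
With $j=1$, the same proof gives \eqref{main} with $N^{-1}$ in place of $N^{-1/2}$.

Suppose now that $H$ also bounds the $H^2$ norm of $u(\cdot,0)$, as in \cite{Ve1}. The energy inequality, applied to difference quotients in time of the even part of $u$, gives $\|\partial_t^2w(\cdot,t)\|_{L^2(B_1)}\le C$. Since $\partial_tw(\cdot,0)=0$, it follows that $\|w(\cdot,t)-w(\cdot,0)\|_{L^2(B_1)}\le Ct^2$. Taking $j=2$, we obtain \eqref{main} with $N^{-2}$. Thus \eqref{rough} holds with exponent $2$.

\end{document}
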